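# THE OPTIMAL LEARNING RATE OF SUPPORT VECTOR MACHINES OVER ALL KERNELS

Claude

*Autonomous unpublished manuscript*

We determine the best learning rate that a support vector machine (SVM) with offset can attain in binary classification when its kernel may be chosen freely. Under Tsybakov's noise assumption with exponent $q<\infty$, a geometric noise assumption with exponent $\beta\le 1+1/q$, and a $(d-1)$-dimensional decision boundary in $\mathbb R^d$, this rate is $n^{-\beta(q+1)/(\beta(q+2)+(d-1)(q+1))}$ up to logarithmic factors. It is attained with a dyadic kernel. No kernel and no convex loss does better, even if the decision boundary is a hyperplane. For the hinge loss this remains true when an oracle tunes the regularization parameter after seeing the data. In the worst case, kernel machines thus profit from the dimension of the decision boundary but not from its smoothness.

*Key words and phrases.* Support vector machines, classification, learning rates, lower bounds, noise assumption, convex losses, dyadic kernels.

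**1. Introduction.** Learning rates for SVMs are usually proved for one family of kernels at a time. Such results leave open whether another kernel, or another convex loss, would learn faster. In particular, they leave open whether some kernel machine can match the rates of empirical risk minimization (ERM) for smooth decision boundaries. In this work we address both questions by determining the best rate over all kernels.

Let $X:=[0,1]^d$ with $d\ge2$, let $Y:=\{-1,1\}$, and let $T=((x_1,y_1),\dots,(x_n,y_n))$ be drawn i.i.d. from a distribution $P$ on $X\times Y$. We write $\eta(x):=P(y=1|x)$ and $\operatorname{sign}0:=1$. The *excess classification risk* of $f:X\to\mathbb R$ is

$$\mathcal E(f):=\int_{\{\operatorname{sign}f\ne\operatorname{sign}(2\eta-1)\}}|2\eta-1|\,dP_X .$$

Mammen and Tsybakov [12, 19] showed that ERM makes $\mathcal E$ small at a fast rate if the decision boundary is smooth and the noise has a positive exponent $q$. Steinwart and Scovel [17] obtained fast rates for SVMs with Gaussian kernels by adding a geometric noise assumption, whose exponent we call $\beta$. They asked whether their rates are optimal and whether simple decision boundaries allow faster ones ([17], Remarks 2.12 and 2.13). The subsequent results are conveniently described by the function

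$$\rho(p):=\frac{\beta(q+1)}{\beta(q+2)+p(q+1)}.\tag{1}$$

The best known rate for Gaussian SVMs is essentially $n^{-\rho(d)}$ ([16], Chapter 8). Hamm and Steinwart [10] replaced $d$ by the dimension of the support of $P_X$. Blaschzyk and Steinwart [5] reached the exponent $\rho(d-1)$ by training separate SVMs on the cells of a partition. They need $\beta\ge q+1$ and the further assumption that high noise occurs only near the boundary.

Our results fill the two middle rows of the following table.

| Method | Decision boundary | Exponent of $1/n$ |
|---|---|---|
| Gaussian SVM [16] | arbitrary | $\rho(d)$ |
| SVM with a dyadic kernel | of dimension $p\ge1$ | $\rho(p)$ |
| any kernel, any convex loss ($\beta\le1+1/q$) | hyperplane | at most $\rho(d-1)$ |
| ERM | $s$-smooth; hyperplane | $\rho((d-1)/s)$; $\rho(0)$ |

For example, let $q=1$ and $\beta=2$, the exponents that arise when $\eta$ crosses $1/2$ linearly. Then ERM learns halfspaces at the rate $n^{-2/3}$, whereas the best kernel machine has the rate $n^{-2/(d+2)}$.

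The closest earlier lower bound is due to Daniely, Linial and Shalev-Shwartz [7]. It concerns the approximation ratio of arbitrary kernel machines for agnostically learning large-margin halfspaces in high dimension. We borrow three of their ideas: two layers of unequal mass on opposite sides of a hyperplane, a small noisy measure that keeps the solution bounded, and a splitting of the feature map into a finite-dimensional part and a remainder. Their splitting loses polynomial factors in the sample size, which would destroy the exponent sought here. We use one that loses only constants, and we show that a machine for which it fails misclassifies by fitting noise. Other negative results concern linear classifiers [3, 8] or linear estimators in regression [18]. Our upper bound shows that an ordinary SVM satisfies an oracle inequality of the type known for penalized dyadic decision trees [4, 14].

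Section 2 contains the definitions and results. The upper bounds are proved in Section 3. Section 4 establishes three lemmas on arbitrary kernels, from which Section 5 derives the lower bounds.

**2. Definitions and main results.** We first describe the algorithms and the distributions. The upper bounds follow in Section 2.3 and the lower bounds in Section 2.4.

2.1. *Kernel machines.* A *kernel* is any positive semidefinite function $k:X\times X\to\mathbb R$, and $H$ denotes its reproducing kernel Hilbert space. A *loss* is a convex function $\phi:\mathbb R\to[0,\infty)$ that is differentiable at $0$ with $\phi'(0)<0$. These are exactly the nonnegative convex classification-calibrated losses [1]. They include the logistic, exponential and least squares losses and the *hinge loss* $\phi(t)=\max\{0,1-t\}$.

For $\lambda>0$ we call $f=g+b$ a *solution* if $(g,b)\in H\times\mathbb R$ minimizes

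$$\lambda\|g\|_H^2+\frac1n\sum_{i=1}^n\phi\big(y_i(g(x_i)+b)\big).\tag{2}$$

For the hinge loss this is the standard SVM with offset. Solutions need not be unique, and our statements hold for all of them.

2.2. *Noise assumptions.* A Borel set $G\subset X$ is a *Bayes set* of $P$ if, almost surely, $\eta\ge1/2$ on $G$ and $\eta\le1/2$ off $G$. Let $\partial G$ be its boundary relative to $X$, and let $\tau_x:=\operatorname{dist}(x,\partial G)$. For each $j\ge0$ we partition $X$ into the $2^{jd}$ dyadic cubes of *level* $j$.

DEFINITION 2.1. Let $0\le q<\infty$, $\beta>0$, $1\le p\le d$ and $C_0>0$. The class $\mathcal P_p(q,\beta,C_0)$ consists of all $P$ with a Bayes set $G$ such that, for all $t>0$ and $j\ge0$,

$$P_X(|2\eta-1|\le t)\le C_0t^q,\tag{3}$$

$$\int_{\{\tau_x\le t\}}|2\eta-1|\,dP_X\le C_0t^\beta,\tag{4}$$

$$\partial G\text{ meets the closures of at most }C_02^{jp}\text{ cubes of level }j.\tag{5}$$

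The class $\mathcal H(q,\beta,C_0)$ consists of all $P$ that satisfy (3) and (4) with a Bayes set that is the intersection of $X$ with a halfspace.

Condition (3) is Tsybakov's assumption. Condition (4) is the geometric noise assumption of [17], with $\beta=\alpha d$ in their notation, written in the tail form used in [16]. Condition (5) always holds for $p=d$, and it holds for $p=d-1$ if the boundary is a Lipschitz graph. In particular, $\mathcal H\subset\mathcal P_{d-1}$ for large $C_0$.

2.3. *Learning rates for the dyadic kernel.* Let $n\ge2$ and $J:=\lceil\log_2n\rceil$. The *dyadic kernel* is

$$k_J(x,x'):=\#\{1\le j\le J:\ x\text{ and }x'\text{ lie in the same cube of level }j\}.$$

Kernels of this kind are familiar from image retrieval [9]. A *dyadic classifier* is a function $s:X\to Y$ that is constant on each cell of a partition of $X$ into dyadic cubes of level at most $J$. We write $|s|$ for the number of cells.

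THEOREM 2.2. *Let $P$ be any distribution, $s$ a dyadic classifier, $0<\delta\le1$ and $\zeta>0$. With probability at least $1-e^{-\zeta}$, every solution $f$ for the hinge loss, the kernel $k_J$ and $\lambda:=3dJ^2/(n\delta)$ satisfies*

$$\mathcal E(f)\le5\,\mathcal E(s)+10\lambda|s|+2\delta P_X(|2\eta-1|\le2\delta)+2\lambda\zeta .$$

THEOREM 2.3. *Let $P\in\mathcal P_p(q,\beta,C_0)$ and $\delta:=\min\{1,J^2/n\}^{\rho(p)/(q+1)}$. There is a constant $C$, depending only on $d,p,q,\beta,C_0$, such that for all $\zeta\ge1$ the SVM of Theorem 2.2 satisfies*

$$\mathcal E(f)\le C\zeta\Big(\frac{\log^2n}{n}\Big)^{\rho(p)}$$

*with probability at least $1-e^{-\zeta}$.*

2.4. *Lower bounds for arbitrary kernels.* In this subsection we assume $0\le q<\infty$ and $0<\beta\le1+1/q$, where $1/0:=\infty$. The constant $C_0$ is sufficiently large in terms of $q$ and $\beta$.

THEOREM 2.4. *There are $c,c_0,n_0>0$, depending only on $d,q,\beta$, with the following property. For all $n\ge n_0$ and all kernels $k_1,\dots,k_R$ with $R\le n^{c_0}$, there is a $P\in\mathcal H(q,\beta,C_0)$ such that, with probability at least $0.99$,*

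$$\mathcal E(f)\ge c\,R^{-d-3}\,n^{-\rho(d-1)}$$

*holds simultaneously for all $r\le R$, all $\lambda>0$ and all solutions $f$ for the hinge loss, $k_r$ and $\lambda$.*

Thus the exponent cannot be improved by any data-dependent choice of $\lambda$, nor by selecting the kernel from a list of length $n^{o(1)}$, such as a logarithmic grid of widths. For other losses we have the following result.

THEOREM 2.5. *For every loss $\phi$ there are $c,n_0>0$, depending only on $d,q,\beta,\phi$, with the following property. For all $n\ge n_0$, every kernel and every $\lambda>0$, there is a $P\in\mathcal H(q,\beta,C_0)$ such that, with probability at least $0.99$, every solution satisfies $\mathcal E(f)\ge c\,n^{-\rho(d-1)}$.*

The kernels may depend on $n$ and need not be bounded or continuous. Combining these theorems with Theorem 2.3 gives the optimal exponent.

COROLLARY 2.6. *Let $\mathcal H(q,\beta,C_0)\subset\mathcal Q\subset\mathcal P_{d-1}(q,\beta,C_0)$. For any measurable choice of solutions for the hinge loss and all large $n$,*

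$$c\,n^{-\rho(d-1)}\le\inf_{k,\lambda}\ \sup_{P\in\mathcal Q}\mathbb E\,\mathcal E(f)\le C\Big(\frac{\log^2n}{n}\Big)^{\rho(d-1)},$$

*where $k$ runs through all measurable kernels. The first inequality holds for every loss.*

REMARK 2.7. Suppose that $\partial G$ is the graph of a function in a Hölder ball of order $s$. A uniform $h$-net of this ball has log-cardinality of order $h^{-(d-1)/s}$, and by (4) it contains a classifier with excess risk of order $h^\beta$. By Remark 3.2 below, ERM over the net attains the exponent $\rho((d-1)/s)$. For halfspaces, ERM attains $\rho(0)$ up to a logarithm [13]. Our hard distributions have affine graphs as boundaries. Hence kernel machines are polynomially slower than ERM for every $s>1$.

REMARK 2.8. The parameters $p,q,\beta$ in Theorem 2.3 need not be known. By Remark 3.2, selecting $\delta\in\{1,2^{-1},\dots,2^{-J}\}$ by the classification error on a held-out half of the sample gives the same rate.

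REMARK 2.9. The range $\beta\le1+1/q$ includes every distribution whose density is bounded below near a flat piece of the boundary. Indeed, in that case (3) forces the left-hand side of (4) to be at least of order $t^{1+1/q}$.

REMARK 2.10. Our lower bounds are worst-case statements: the hard distributions depend on $n$ and on the kernels, and they are finitely supported, as the assumptions of [17] permit. We do not prove the bounds for $\beta>1+1/q$, for $q=\infty$, for machines without offset, or for data-dependent $\lambda$ with losses other than the hinge loss.

**3. Proofs of Theorems 2.2 and 2.3.** We bound the classification risk directly, without passing through the excess hinge risk. The only probabilistic ingredient is the following lemma.

LEMMA 3.1. *Let $s:X\to Y$ and $A\subset X$ be measurable, $0<\delta\le1$ and $\zeta>0$. With probability at least $1-e^{-\zeta}$,*

$$\int_A|2\eta-1|\,dP_X\le\frac2n\sum_{x_i\in A}y_is(x_i)+4\mathcal E(s)+2\delta P_X(|2\eta-1|\le2\delta)+\frac{2\zeta}{n\delta}.$$

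PROOF. Let $I$ be the left-hand side and $\xi:=ys(x)1_A(x)$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $\mathbb Ee^{-\delta\xi}\le\exp(-\delta\mathbb E\xi+\delta^2P_X(A))$. By Markov's inequality, with probability at least $1-e^{-\zeta}$,

$$\frac1n\sum_{i=1}^n\xi_i\ge\mathbb E\xi-\delta P_X(A)-\frac{\zeta}{n\delta}.$$

Now use $\mathbb E\xi\ge I-2\mathcal E(s)$ and $\delta P_X(A)\le I/2+\delta P_X(|2\eta-1|\le2\delta)$. $\square$

REMARK 3.2. Let $\hat s$ minimize the empirical classification error over a finite class $\mathcal S$, and fix $s\in\mathcal S$. Apply the lemma to all sets $\{s'\neq s\}$ with $s'\in\mathcal S$. The sum is nonpositive for $s'=\hat s$. Hence, with probability at least $1-e^{-\zeta}$,

$$\mathcal E(\hat s)\le5\mathcal E(s)+2\delta P_X(|2\eta-1|\le2\delta)+\frac{2(\zeta+\log|\mathcal S|)}{n\delta}.$$

PROOF OF THEOREM 2.2. Regard the cubes of levels $0,\dots,J$ as the nodes of a tree. Let $Q^+$ be the parent of $Q$, and let $Q_i$ be the leaf containing $x_i$. The indicators of the cubes of positive level form a feature map of $k_J$. Hence $f$ is given by the leaf values of a function $u$ on the nodes, with $u(X)=b$, that minimizes

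$$n\lambda\sum_{Q\ne X}\big(u(Q)-u(Q^+)\big)^2+\sum_{i=1}^n\max\{0,1-y_iu(Q_i)\}.\tag{6}$$

Clipping $u$ to $[-1,1]$ preserves signs and increases neither term, so we may assume $|u|\le1$.

Consider the forest formed by the subtrees rooted at the cells of $s$. For a node $Q$ in the subtree of a cell $W$, put $v(Q):=s(W)u(Q)$. Let $\mathcal A$ be the set of nodes that can be reached from a leaf with $v\le0$ by a path in the forest along which $v$ increases by less than $1/(2J)$ at each step. A shortest such path has at most $2J$ steps, so $v<1$ on $\mathcal A$. Let $\partial\mathcal A$ be the set of edges of the forest with exactly one end in $\mathcal A$. Along each of these edges, $v$ increases by at least $1/(2J)$ on leaving $\mathcal A$.

Let $A$ be the union of the leaves in $\mathcal A$. It contains $\{\operatorname{sign}f\ne s\}$, so

$$\mathcal E(f)\le\mathcal E(s)+\int_A|2\eta-1|\,dP_X .$$

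Now raise $v$ on $\mathcal A$ by a small amount. The values stay in $[-1,1]$, where the hinge loss is linear. Each edge in $\partial\mathcal A$ contributes at most $-n\lambda/J$ to the derivative of (6). Each edge from a cell of $s$ to its parent contributes at most $4n\lambda$. The derivative is nonnegative, and therefore

$$\frac1n\sum_{x_i\in A}y_is(x_i)\le4\lambda|s|-\frac\lambda J|\partial\mathcal A|.\tag{7}$$

Any set $\mathcal A$ of nodes of the forest is determined by the lower ends of the edges in $\partial\mathcal A$ together with the cells of $s$ that belong to $\mathcal A$. This description consists of $j\le|\partial\mathcal A|+|s|$ nodes, and $j=0$ only for the empty set. There are at most $2^{dJ+1}$ nodes, and $\sum_{j\ge1}2^{(dJ+1)j}e^{-3dJj}\le1$. So with probability at least $1-e^{-\zeta}$, Lemma 3.1 holds for all these sets at once, with $\zeta$ replaced by $\zeta+3dJ(|\partial\mathcal A|+|s|)$. Since $3dJ/(n\delta)=\lambda/J$, the terms containing $|\partial\mathcal A|$ cancel when (7) is inserted. The assertion follows. $\square$

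PROOF OF THEOREM 2.3. We may assume $n':=n/J^2\ge1$. Put $\varepsilon:=(n')^{-\rho(p)}$. Then $\delta^{q+1}=\varepsilon$, and (1) gives $n'\varepsilon\delta=\varepsilon^{-p/\beta}$. Hence $\lambda=3d\,\varepsilon^{1+p/\beta}$. Let $j$ be the largest integer with $2^j\le\varepsilon^{-1/\beta}$. Since $p\ge1$, we have $j\le J$.

Starting from $X$, subdivide every cube of level less than $j$ whose closure meets $\partial G$. By (5) this produces at most $C2^{jp}$ cells. Every cell whose closure misses $\partial G$ lies in $G$ or in its complement, and we label it accordingly. On the other cells $\tau_x\le\sqrt d\,2^{-j}$. By (4) the resulting classifier has $\mathcal E(s)\le C\varepsilon$, and moreover $\lambda|s|\le C\varepsilon$. Theorem 2.2 and (3) complete the proof. $\square$

**4. Three lemmas on arbitrary kernels.** In this section we attach a critical level $\kappa$ to every kernel. Section 4.2 shows that functions of small norm, measured on this scale, cannot jump across a suitable hyperplane. Section 4.3 shows that functions of comparable norm can interpolate arbitrary values at many points.

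Throughout, we fix an integer $D\ge1$, a number $0<h\le1/8$ and $N:=\lceil h^{1-d}\rceil$. We also fix a finite set $Z\subset X$ containing $x_0:=(0,\dots,0,1)$, and a Borel map $x\mapsto[x]$ from $X$ to $Z$ with $|x-[x]|\le h/4$. For a function $f$ we write $\bar f:=f-f(x_0)$.

4.1. *The critical level.* Given a kernel $k$, let $\Phi(x):=k(x,\cdot)-k(x_0,\cdot)$. Then $\bar f(x)=\langle g,\Phi(x)\rangle$ for $f=g+b$. All operators below act on the finite-dimensional space $E:=\operatorname{span}\Phi(Z)$. For $S=(s_1,\dots,s_D)\in Z^D$ put $\Sigma_S:=\sum_j\Phi(s_j)\otimes\Phi(s_j)$. The function

$$t\mapsto\max_{S\in Z^D}\operatorname{tr}\big(\Sigma_S(t+\Sigma_S)^{-1}\big),\qquad t>0,$$

is continuous and nonincreasing, and it tends to $0$. We define the *critical level* $\kappa\ge0$ as the infimum of those $t$ at which it is at most $D/2$. If $\kappa>0$, its value at $\kappa$ equals $D/2$. The next lemma is a regularized form of the optimal design argument of Kiefer and Wolfowitz [11].

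LEMMA 4.1. *There are $S\in Z^D$ and maps $c:Z\to\mathbb R^D$ and $e:Z\to E$ such that, for all $x\in Z$,*

$$\Phi(x)=\sum_{j=1}^Dc_j(x)\Phi(s_j)+\sqrt\kappa\,e(x),\qquad|c(x)|^2+\|e(x)\|^2\le1.\tag{8}$$

*If $\kappa>0$, then in addition $\langle\Phi(x),(\kappa+\Sigma_S)^{-1}\Phi(x)\rangle\le1$ for all $x\in Z$.*

PROOF. Let $\kappa>0$, and let $S$ maximize $\det A$, where $A:=\kappa+\Sigma_S$. The numbers $\langle\Phi(s_j),A^{-1}\Phi(s_j)\rangle$ sum to at most $D/2$, so one of them is at most $1/2$. For this $j$, the operator $A':=A-\Phi(s_j)\otimes\Phi(s_j)$ has $\det A'\ge\frac12\det A$. Replacing $s_j$ by $x$ cannot increase the determinant, so

$$\big(1+\langle\Phi(x),A'^{-1}\Phi(x)\rangle\big)\det A'\le\det A .$$

Since $A\succeq A'$, we obtain $\langle\Phi(x),A^{-1}\Phi(x)\rangle\le1$. Now (8) holds with $c_j(x):=\langle\Phi(s_j),A^{-1}\Phi(x)\rangle$ and $e(x):=\sqrt\kappa A^{-1}\Phi(x)$.

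If $\kappa=0$, the same argument applies with any $t>0$ in place of $\kappa$. Let $t\to0$ along a sequence on which $S$ is constant and $c,e$ converge. $\square$

From now on we consider kernels $k_1,\dots,k_R$, with spaces $H_r$ and critical levels $\kappa_r$.

4.2. *Jumps across a hyperplane.* Write $x=(x',x_d)$. For $\theta=(a,a_0)$ in $\Theta:=[0,\frac1{4d}]^{d-1}\times[\frac14,\frac12]$, put $\ell_\theta(x):=x_d-a\cdot x'-a_0$. This function is $2$-Lipschitz.

LEMMA 4.2. *For every $0<\sigma<1$ there is a $c_1\in(0,1]$, depending only on $\sigma$ and $d$, with the following property. If $D\le c_1N/R^2$, then there are $\theta\in\Theta$ and points $u_1,\dots,u_N$, $v_1,\dots,v_N$, $w_1,\dots,w_{4N}$ of $Z$, not necessarily distinct, such that $\ell_\theta(u_i)\ge h/2$, $\ell_\theta(v_i)\le-h/2$ and*

$$\Big|\sum_{i=1}^N\big(f(u_i)-f(v_i)\big)\Big|\le\sigma\sum_{j=1}^{4N}|f(w_j)|+\sigma N\sqrt{\kappa_r/D}\,\|g\|_{H_r}\tag{9}$$

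*for all $r$ and all $f=g+b$ with $g\in H_r$, $b\in\mathbb R$.*

PROOF. Let $\Psi(x)$ be the concatenation of the vectors $(c([x]),e([x]))$ that Lemma 4.1 provides for the $R$ kernels. Then $\|\Psi\|^2\le R$ on $X$.

Put $\chi:=h^{-1}(1_{[h,2h]}-1_{[-2h,-h]})$. Fix an even Schwartz function $K$ with $0\le\hat K\le1$ and $\hat K=1$ on $[-1,1]$. Let $\chi_0$ be the convolution of $\chi$ with $(Lh)^{-1}K(\cdot/(Lh))$, and let $\chi_1:=\chi-\chi_0$. Since $\chi$ is the difference of a probability density and its translate by $3h$, we have $\|\chi_0\|_1\le3\|K'\|_1/L$. We fix $L=L(\sigma)$ so that this is at most $\sigma/4$. Note that $|\hat\chi_1|\le2$, and that $\hat\chi_1(t)=0$ for $|t|\le1/(Lh)$.

We now use the smoothing property of the Radon transform, as is done in discrepancy theory [2]. Let $U\in L_2(X)$, extended by zero. The Fourier transform of $a_0\mapsto\int U(x)\chi_1(\ell_\theta(x))\,dx$ at $t$ is $\hat\chi_1(-t)\hat U(-ta,t)$. Plancherel's theorem and the substitution $\xi=-ta$ give

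$$\begin{aligned}\int_{\mathbb R^d}\Big|\int U(x)\chi_1(\ell_\theta(x))\,dx\Big|^2d\theta&=\frac1{2\pi}\iint|\hat\chi_1(-t)|^2|t|^{1-d}|\hat U(\xi,t)|^2\,d\xi\,dt\\&\le4(2\pi Lh)^{d-1}\|U\|_2^2 .\end{aligned}$$

Sum this over the coordinates of $\Psi$ and use $h^{d-1}\le2/N$. We find a $\theta\in\Theta$ with

$$\Big\|\int_X\Psi(x)\chi_1(\ell_\theta(x))\,dx\Big\|^2\le\frac{CR}N,\tag{10}$$

where $C$ depends only on $\sigma$ and $d$.

The positive and negative parts of $\chi\circ\ell_\theta$ are probability densities on $X$. Draw $N$ points from each and round them to $Z$, obtaining $u_i$ and $v_i$. These satisfy the stated bounds on $\ell_\theta$. Let $\omega:=\int_X|\chi_0\circ\ell_\theta|\le\sigma/4$. Draw $N$ points from the density proportional to $|\chi_0\circ\ell_\theta|$, record the signs $\varsigma_i$ of $\chi_0\circ\ell_\theta$ there, and round the points to $z_i\in Z$. (If $\omega=0$, choose them arbitrarily.) All draws are independent. Evaluating $\Psi$ before rounding, the vector

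$$V:=\frac1N\sum_{i=1}^N\big(\Psi(u_i)-\Psi(v_i)-\omega\varsigma_i\Psi(z_i)\big)$$

has the integral in (10) as its mean, and its variance is at most $3R/N$. Hence, if $c_1$ is small, some realization satisfies $\|V\|\le\sigma/(4\sqrt{RD})$.

Let $((V_{r,j})_{j\le D},V_r')$ be the $r$th block of $V$, and let $s_{r,j}$ be the points from Lemma 4.1 for $k_r$. By (8),

$$\frac1N\sum_i\big(f(u_i)-f(v_i)\big)=\frac\omega N\sum_i\varsigma_i\bar f(z_i)+\sum_jV_{r,j}\bar f(s_{r,j})+\sqrt{\kappa_r}\,\langle g,V_r'\rangle .$$

The last term is at most $\sigma\sqrt{\kappa_r/D}\,\|g\|$ in absolute value. Moreover, $\omega+\sum_{r,j}|V_{r,j}|\le\sigma/2$ and $|\bar f|\le|f|+|f(x_0)|$. So the two sums are bounded by $\sum_z\omega_z|f(z)|$, with nonnegative weights that do not depend on $r$, have total at most $\sigma$, and sit on at most $N+RD+1\le3N$ points. List each such $z$ exactly $\lceil N\omega_z/\sigma\rceil$ times. The list has at most $4N$ entries, and we pad it with copies of $x_0$. This gives (9). $\square$

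4.3. *Interpolation.* We use the restricted invertibility theorem of Bourgain and Tzafriri [6]. The following form is the case $\epsilon=1/2$ of Theorem 2 in [15], applied to a projection and the standard basis.

THEOREM 4.3. *An orthogonal projection of rank $j$ on $\mathbb R^M$ has a principal submatrix of size at least $\lfloor j/4\rfloor$ whose eigenvalues are all at least $j/(4M)$.*

LEMMA 4.4. *Let $\mu$ be a probability measure on $Z$, and let $M$ be an integer with $4000\log(2R)\le M\le D/(14R)$. There are disjoint sets $Z_1,\dots,Z_R\subset Z$, with $Z_r=\varnothing$ if $\kappa_r=0$, such that the following holds whenever $\kappa_r>0$. We have $2^{-12}M\le|Z_r|\le M$, and for every $F\in\mathbb R^{Z_r}$ there is a $g\in H_r$ with*

$$\bar g=F\text{ on }Z_r,\qquad\bar g=0\text{ on }\bigcup_{r'\ne r}Z_{r'},\qquad\kappa_r\|g\|^2+D\int\bar g^2d\mu\le2^{15}|F|^2.\tag{11}$$

PROOF. Consider only indices with $\kappa_r>0$, and suppress $r$ where possible. Let $S$ be as in Lemma 4.1, and let $S^*$ satisfy $\operatorname{tr}(\Sigma_{S^*}(\kappa+\Sigma_{S^*})^{-1})=D/2$. Let $\pi$ be the average of $\mu$ and the empirical measures of $S$ and $S^*$. Put

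$$A:=\kappa+3D\int\Phi\otimes\Phi\,d\pi,\qquad\psi:=A^{-1/2}\Phi .$$

By construction, $\int\psi\otimes\psi\,d\pi\preceq1/(3D)$. Since $A\succeq\kappa+\Sigma_S$, we have $\|\psi\|\le1$ on $Z$. Since $A\succeq\kappa+\Sigma_{S^*}$, we have

$$\int\|\psi\|^2d\pi=\frac{\operatorname{tr}(1-\kappa A^{-1})}{3D}\ge\frac16 .$$

For each $r$, draw $M$ points $z_1,\dots,z_M$ from the corresponding $\pi$, all draws being independent. Let $Q$ be the orthogonal projection onto the complement of the span of the vectors $\psi(z)$, where $z$ runs through the points drawn for the other indices. Let $\Gamma$ be the Gram matrix of $Q\psi(z_1),\dots,Q\psi(z_M)$.

Conditionally on the other draws, $\mathbb E\Gamma_{ii}\ge1/6-RM/(3D)\ge1/7$. By Hoeffding's inequality, $\operatorname{tr}\Gamma<M/8$ has probability at most $e^{-M/1568}\le1/(2R)$. Furthermore, $\mathbb E\sum_{i\ne j}\Gamma_{ij}^2\le M^2/(3D)\le M/(42R)$. Hence there is a realization in which

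$$\operatorname{tr}\Gamma\ge M/8\quad\text{and}\quad\operatorname{tr}\Gamma^2\le2M$$

hold for every $r$.

The eigenvalues of $\Gamma$ that are at least $1/16$ then sum to at least $M/16$. By the Cauchy–Schwarz inequality there are at least $M/512$ of them. Thus $16\Gamma$ dominates a projection of at least this rank. Theorem 4.3 yields a set $Z_r$ of at least $2^{-12}M$ of the drawn points on which $\Gamma\succeq2^{-15}$. None of these points was drawn for another index, because $Q\psi$ does not vanish at them.

Given $F$, there is therefore a vector $\xi$ in the range of $Q$ with $\langle\xi,\psi(z)\rangle=F_z$ on $Z_r$ and $\|\xi\|^2\le2^{15}|F|^2$. The function $g:=A^{-1/2}\xi$ satisfies $\bar g=\langle\xi,\psi\rangle$ on $Z$ and $\langle g,Ag\rangle=\|\xi\|^2$. This gives (11). $\square$

**5. Proofs of Theorems 2.4 and 2.5.** We treat both theorems together, with $R=1$ for the second. Section 5.1 constructs the distributions, and Section 5.2 describes a typical sample. Sections 5.3 and 5.4 show that the machine fails for large and for small $\lambda$, respectively.

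Rescaling $\phi$ and $\lambda$, we may assume $\phi'(0)=-1$. Then $\phi(t)\ge\phi(0)-t$, and hence $\phi(t)+\phi(-t)\ge|t|$. In this section $C$ denotes constants that depend only on $\phi$.

5.1. *The distributions.* We use three small constants. First $\sigma\le1/10$ is chosen depending on $\phi$. Then $c_1$ is given by Lemma 4.2. Finally $c_2\le\sigma/14$ is chosen depending on $\sigma$ and $\phi$. Put

$$\varepsilon:=n^{-\rho(d-1)},\qquad\delta:=\varepsilon^{1/(q+1)},\qquad h:=R\varepsilon^{1/\beta},\qquad N:=\lceil h^{1-d}\rceil,$$

$$D:=\lfloor c_1N/R^2\rfloor,\qquad M:=\lfloor c_2D/R^2\rfloor,\qquad m:=\frac{RM}{\sigma\delta},\qquad\nu:=\frac mN .$$

By (1) we have $\varepsilon^{-(d-1)/\beta}=n\varepsilon\delta$. If $c_0$ is small and $n$ is large, then $h\le1/8$ and

$$\frac M{n\delta}\asymp R^{-d-3}\varepsilon,\qquad\nu\asymp\frac1{R^3\delta},\qquad\frac mn\le\varepsilon.\tag{12}$$

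In particular, $M$, $\nu$ and $1/\delta$ are at least a fixed positive power of $n$.

Apply Lemma 4.2. Then apply Lemma 4.4, with $\mu$ the empirical measure of the $6N$ points $u_i,v_i,w_j$.

Next we shift the hyperplane. Let $\ell:=\ell_\theta-t_*$, where $t_*$ is uniform on $[-h/4,h/4]$. By the weak type $(1,1)$ inequality for the Hardy–Littlewood maximal function, with probability at least $3/4$,

$$\#\{j:|\ell(w_j)|\le t\}\le192Nt/h\qquad\text{for all }t>0.\tag{13}$$

Let $Z_r':=\{z\in Z_r:|\ell(z)|\ge h/(32R)\}$. Each point of $Z_r$ is excluded with probability at most $1/(8R)$. By Markov's inequality, with probability at least $3/4$ we have $|Z_r'|\ge|Z_r|/2$ for all $r$. Fix a $t_*$ with both properties, and put $G:=\{x\in X:\ell(x)>0\}$ and $\gamma:=\max\{\beta-1,0\}$.

The distribution $P$ is the mixture of the following *atoms*. Each has a location, a mass and its own value of $2\eta-1$. Different atoms may share a location.

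| Atom | Location | Mass | $2\eta-1$ |
|---|---|---|---|
| upper layer | $u_i$ | $12\nu/n$ | $5/6$ |
| lower layer | $v_i$ | $4\nu/n$ | $-1/2$ |
| wall | $w_j$ | $\sqrt\sigma\,\nu/n$ | $\frac12\min\{1,\lvert\ell(w_j)\rvert/h\}^\gamma\operatorname{sign}\ell(w_j)$ |
| trap | $z\in\bigcup_rZ_r'$ | $\delta^{-2}/n$ | $\delta\operatorname{sign}\ell(z)$ |
| anchor | $x_0$ | the rest | $1/2$ |

Let $P'$ be the same mixture without traps, and let $P''$ be the same mixture without layers and walls. The traps have total mass at most $\sigma m/(n\delta)\le\sigma\delta^q$. So the anchor always has mass at least $1/2$ for large $n$.

LEMMA 5.1. *The distributions $P$, $P'$ and $P''$ belong to $\mathcal H(q,\beta,C_0)$.*

PROOF. Every atom has the sign of $\ell$ at its location, so $G$ is a Bayes set and the measure $|2\eta-1|\,dP_X$ is additive over atoms. At a location where $|2\eta-1|\le t$, at least half of the mass belongs to atoms with $|2\eta-1|\le2t$. It therefore suffices to check (3) and (4) at the level of atoms.

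For (3), let $t<1/2$. Traps contribute only if $t\ge\delta$, and their mass is at most $\delta^q$. Walls contribute only if $\gamma>0$. By (13) their contribution is then at most $192(2t)^{1/\gamma}\le192(2t)^q$, because $\gamma q\le1$. No other atom contributes.

For (4), note that $\tau_x\ge|\ell(x)|/2$. So it suffices to bound the $|2\eta-1|$-weighted mass of $\{|\ell|\le t\}$ by a multiple of $t^\beta$. The anchor has $\ell\ge1/4$. Layers and traps have $|\ell|\ge\varepsilon^{1/\beta}/32$ and total weight at most $17\varepsilon$. The walls have total weight at most $4\varepsilon\le4h^\beta$. For $t\le h$, by (13), they contribute at most $192\,\varepsilon(t/h)^{1+\gamma}\le192\,t^\beta$. $\square$

5.2. *A typical sample.* We generate each sample point by first drawing its atom. For a trap at $z$, let $\Delta_z$ be the sum of $y_i\operatorname{sign}\ell(z)$ over its sample points. Consider the following two properties, which refer to the atoms that are present.

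(a) For the anchor and for every layer or wall atom, the number of sample points with either label lies within a factor $1\pm\sigma$ of its mean.

(b) We have $\sum_z|\Delta_z|\le3\sigma m$. Moreover, for each $r$, at least $|Z_r'|/100$ points $z\in Z_r'$ satisfy $\Delta_z\le-1/\delta$.

Both hold with probability at least $0.99$ for large $n$. Indeed, there are $O(n)$ atoms, and all the means in (a) are at least a positive power of $n$. Chernoff's bound therefore gives (a) with probability tending to one. It also shows that every trap receives between $\delta^{-2}/2$ and $2\delta^{-2}$ points.

Given these counts, the $\Delta_z$ are independent, with $\mathbb E\Delta_z^2\le6\delta^{-2}$. Since $RM/\delta=\sigma m$, Chebyshev's inequality gives the first part of (b). The threshold $-1/\delta$ lies at most $3/\sqrt2+o(1)$ standard deviations below the mean of $\Delta_z$. By the Berry–Esseen theorem, $\Delta_z\le-1/\delta$ thus has probability at least $1/70$. Hoeffding's inequality and a union bound over $r$ give the second part of (b).

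From now on we assume (a) and (b). Let $\hat p\in[0.7,0.8]$ be the fraction of positive labels at the anchor. Let $b_0$ minimize

$$\Lambda(t):=\hat p\,\phi(t)+(1-\hat p)\phi(-t),$$

and put $B:=\Lambda-\Lambda(b_0)\ge0$. We have $\Lambda(t)\ge|t|/5$ for all $t$, and $\Lambda(t)\ge\phi(0)$ for $t\le0$. Since $\phi'(0)=-1$, we also have $\Lambda(b_0)\le\phi(0)-c_\phi$, where $c_\phi>0$ depends only on $\phi$. Consequently,

$$0<b_0\le5\phi(0),\qquad|t-b_0|\le5B(t)+10\phi(0),\qquad B\ge c_\phi\text{ on }(-\infty,0].\tag{14}$$

Let $f=g+b$ be a solution for $k_r$ and $\lambda$. For an atom, which we denote by its location $z$, let $L_z$ be the sum of $\phi(y_if(z))-\phi(y_ib_0)$ over its sample points. Comparing $f$ with the constant $b_0$ in (2) gives

$$n\lambda\|g\|^2+\sum_zL_z\le0.\tag{15}$$

The anchor has $L_z\ge0$ by the choice of $b_0$. For the hinge loss we have $b_0=1$, and every trap has $L_z\ge-2|\Delta_z|$. In that case the traps together contribute at least $-6\sigma m$.

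5.3. *Large regularization parameters.* The two layers together have the same label proportions as the anchor. By (9), the machine cannot afford to treat them differently.

PROPOSITION 5.2. *Let the distribution be $P'$, or let it be $P$ and let $\phi$ be the hinge loss. If $n\lambda\ge\kappa_rm/D$, then $f(v_i)>0$ for at least $N/2$ indices $i$.*

PROOF. By the optimality of $b_0$, there are $-\alpha_+\in\partial\phi(b_0)$ and $-\alpha_-\in\partial\phi(-b_0)$ with $\hat p\alpha_+=(1-\hat p)\alpha_-$. Since $b_0>0$, we have $\alpha_+\le1\le\alpha_-$. Hence $0<\alpha_+\le1$, and (a) gives $|\alpha_--3\alpha_+|\le C\sigma$. The functions

$$B_+(t):=\phi(t)-\phi(b_0)+\alpha_+(t-b_0),\qquad B_-(t):=\phi(-t)-\phi(-b_0)-\alpha_-(t-b_0)$$

are nonnegative, and $B=\hat pB_++(1-\hat p)B_-\le B_++B_-$.

A layer atom with label counts $n_+,n_-$ and value $t=f(z)$ has

$$L_z=n_+B_+(t)+n_-B_-(t)-(n_+\alpha_+-n_-\alpha_-)(t-b_0).$$

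The mean counts are $(11\nu,\nu)$ in the upper layer and $(\nu,3\nu)$ in the lower layer. Thus $n_\pm\ge\nu/2$. Up to an error $C\sigma\nu$, the coefficient $n_+\alpha_+-n_-\alpha_-$ equals $8\nu\alpha_+$ in the upper layer and $-8\nu\alpha_+$ in the lower layer. For small $\sigma$, (14) now yields

$$L_{u_i}+L_{v_i}\ge\frac\nu4B(f(v_i))-8\nu\alpha_+\big(f(u_i)-f(v_i)\big)-C\sigma\nu .$$

A wall atom receives each label at least $\sqrt\sigma\nu/5$ times, and at most $2\sqrt\sigma\nu$ points in total. Therefore

$$L_{w_j}\ge\frac{\sqrt\sigma\,\nu}5|f(w_j)|-C\sqrt\sigma\,\nu .$$

Inserting these bounds into (15) and using (9), we obtain

$$\begin{aligned}n\lambda\|g\|^2&+\frac\nu4\sum_iB(f(v_i))+\frac{\sqrt\sigma\,\nu}5\sum_j|f(w_j)|\\&\le8\sigma\nu\sum_j|f(w_j)|+8\sigma m\sqrt{\kappa_r/D}\,\|g\|+C\sqrt\sigma\,m .\end{aligned}$$

For small $\sigma$, the first term on the right is absorbed on the left. By the assumption on $\lambda$, the second is at most $n\lambda\|g\|^2+16\sigma^2m$. Hence $N^{-1}\sum_iB(f(v_i))\le C\sqrt\sigma$. We choose $\sigma$ so that this is at most $c_\phi/2$, and (14) gives the assertion. $\square$

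5.4. *Small regularization parameters.* Below the critical level, the machine follows the empirical labels at the traps.

PROPOSITION 5.3. *Let the distribution be $P''$ and $R=1$, or let it be $P$ and let $\phi$ be the hinge loss. If $n\lambda<\kappa_rm/D$, then $\operatorname{sign}f(z)\ne\operatorname{sign}\ell(z)$ for at least $|Z_r'|/200$ points $z\in Z_r'$.*

PROOF. Note that $\kappa_r>0$. The optimality conditions for (2) provide numbers $\alpha_i$ with $-\alpha_i\in\partial\phi(y_if(x_i))$ and the following property. If $F_z$ is the sum of $y_i\alpha_i$ over the sample points of the atom $z$, then

$$2n\lambda\langle g,g'\rangle=\sum_zF_z\,(g'(z)+b')\qquad\text{for all }g'\in H_r,\ b'\in\mathbb R.\tag{16}$$

Let $F$ be the vector of the $F_z$ for the traps in $Z_r'$, extended by zero to $Z_r$. Take $g'$ from Lemma 4.4 for this $F$, and let $b':=-g'(x_0)$.

The traps in $Z_r'$ contribute $|F|^2$ to the sum in (16). The other traps and the anchor contribute nothing. Layers and walls are present only for the hinge loss, and then $|F_z|\le24\nu$ for each of them. By (11), their contribution is at most

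$$144\,m\int|\bar g'|\,d\mu\le Cm|F|/\sqrt D$$

in absolute value. Also $\|g'\|\le C|F|/\sqrt{\kappa_r}$. Since $n\lambda/\kappa_r<m/D$, we conclude that

$$|F|^2\le C\,\frac mD\big(n\lambda\|g\|^2+m\big).\tag{17}$$

We claim that $|F|^2\le Cm^2/D$. For $P$ and the hinge loss, a layer or wall atom has $L_z\ge-C\nu$. So (15) gives $n\lambda\|g\|^2\le Cm$, and the claim follows from (17).

For $P''$ we use (16) with $g'=g$ and $b'=b-b_0$, which gives

$$2n\lambda\|g\|^2=\sum_zF_z(f(z)-b_0).$$

By convexity, the anchor's term is at most $-L_{x_0}\le0$. For a trap, convexity gives $F_zf(z)\le\sum_i(\phi(0)-\phi(y_if(z)))$, where the sum runs over its sample points. Two opposite labels contribute at most $0$ to this sum, and a single label contributes at most $\phi(0)$. Hence $F_zf(z)\le\phi(0)|\Delta_z|$. By (b) and (14),

$$n\lambda\|g\|^2\le Cm+C\sqrt M\,|F| .$$

Together with (17) this gives $|F|^2\le Cm^2/D+Cm^2M/D^2$. The claim follows since $M\le D$.

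Now suppose that $z\in Z_r'$ has $\Delta_z\le-1/\delta$ and is classified correctly. Its sample points with $y_i=\operatorname{sign}\ell(z)$ have $y_if(z)\ge0$, and hence $\alpha_i\le1$. The others have $\alpha_i\ge1$. Thus $F_z\operatorname{sign}\ell(z)\le\Delta_z\le-1/\delta$. The number of such $z$ is therefore at most

$$\delta^2|F|^2\le\frac{C\delta^2m^2}D=\frac{CR^2M^2}{\sigma^2D}\le\frac{Cc_2}{\sigma^2}\,M .$$

Since $|Z_r'|\ge2^{-13}M$, we can choose $c_2$ so that this is at most $|Z_r'|/200$. The assertion now follows from (b). $\square$

5.5. *Conclusion.* A misclassified atom of the lower layer adds $2\nu/n$ to the excess risk. In the situation of Proposition 5.2 we thus have $\mathcal E(f)\ge m/n\ge M/(n\delta)$. A misclassified trap adds $1/(n\delta)$. In the situation of Proposition 5.3 we thus have $\mathcal E(f)\ge2^{-13}M/(200\,n\delta)$. By (12), both bounds are at least $c\,R^{-d-3}n^{-\rho(d-1)}$.

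PROOF OF THEOREM 2.4. Use the distribution $P$. Properties (a) and (b) do not involve $\lambda$. When they hold, one of the two propositions applies to every $r$ and every $\lambda>0$. $\square$

PROOF OF THEOREM 2.5. Let $R=1$. Use $P'$ and Proposition 5.2 if $n\lambda\ge\kappa_1m/D$. Otherwise use $P''$ and Proposition 5.3. $\square$
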